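\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[A short proof of the generic rate]{A short proof that the generic rate of convergence in periodic homogenization of non-divergence form equations is $O(\ep)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Periodic homogenization; non-divergence form; optimal rates; analytic dependence on the coefficients}
\subjclass[2010]{35B27, 35B40, 35J25}

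\begin{abstract}
Guo, Tran, and Yu identified the term of order $\ep$ in the homogenization error of periodic linear elliptic equations in non-divergence form. They also proved that, in dimensions at least two, this term is present for an open and dense set of diffusion matrices. We give short proofs of both theorems. Openness and density follow together from one formula, which shows that the relevant tensor is analytic in the diffusion matrix, and one example depending on a single variable.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the homogenization error for the Dirichlet problem
\begin{equation}\label{D-ep}
\begin{cases}
-a_{ij}\left(\frac{x}{\ep}\right) \partial_{ij}u^\ep = f \qquad &\text{ in } U,\\
u^\ep = g \qquad &\text{ on } \partial U.
\end{cases}
\end{equation}
Here $U\subset\R^n$ is a smooth bounded domain, $f\in C^3(\ol U)$, $g\in C^5(\partial U)$, and repeated indices are summed. We fix $\al\in(0,1)$ and take $A=(a_{ij})\in C^{0,\al}(\T^n,\cS^n_+)$, where $\T^n=\R^n/\Z^n$ and $\cS^n_+$ is the cone of symmetric positive definite matrices. The ellipticity constants $0<\lambda\le\Lambda$ satisfy $\lambda I_n\le A\le\Lambda I_n$.

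Write $L=L_A=a_{ij}(y)\partial_{ij}$. The {\it invariant measure} of $A$ is the unique positive function $r\in C(\T^n)$ with
\begin{equation}\label{inv}
\int_{\T^n} r\,dy=1,\qquad \int_{\T^n} (Lw)\,r\,dy=0\quad\text{ for all } w\in C^2(\T^n).
\end{equation}
The {\it effective matrix} is $\ol A=(\ol a_{ij})=\int_{\T^n}Ar\,dy$. The {\it correctors} $v^{kl}$ are determined, up to constants, by
\begin{equation}\label{cell}
Lv^{kl}+a_{kl}=\ol a_{kl}\qquad\text{ in }\T^n.
\end{equation}
As $\ep\to0$, the functions $u^\ep$ converge uniformly to the solution of
\begin{equation}\label{D-0}
\begin{cases}
-\ol a_{ij}\,\partial_{ij}u = f \qquad &\text{ in } U,\\
u = g \qquad &\text{ on } \partial U.
\end{cases}
\end{equation}
For this background, see Bensoussan, Lions, Papanicolaou \cite{BLP}, Jikov, Kozlov, Oleinik \cite{JKO}, Avellaneda, Lin \cite{AvL}, and, for H\"older coefficients, the introduction of \cite{GST}.

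The classical bound on $u^\ep-u$ is $O(\ep)$, although the correctors enter the two-scale expansion only at order $\ep^2$. Guo, Tran, Yu \cite{GTY} explained the discrepancy in two theorems. The first computes the term of order $\ep$. The second, which answers the questions they single out as the main difficulty, shows that this term is present for generic $A\in C^{2,\al}(\T^n,\cS^n_+)$. Later, Sprekeler, Tran \cite{ST} obtained rates in $W^{1,p}$ and an explicit diagonal example, and Guo, Sprekeler, Tran \cite{GST} extended the genericity theorem to $C^{0,\al}$. Expansions of all orders, for smoother data, are due to Kim, Lee \cite{KL}.

Our main purpose is to simplify the proof of genericity. We also give a direct proof of the first theorem, so that the generic rate is established here from standard elliptic theory alone.

\subsection{Main results}

Following \cite{GTY}, put
\begin{equation}\label{def-c}
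c^{kl}_j=c^{kl}_j(A)=\int_{\T^n}a_{ij}\,(\partial_i v^{kl})\,r\,dy,
\qquad h=c^{kl}_j\,\partial_{jkl}u,
\end{equation}
and define $z$ by
\begin{equation}\label{z-0}
\begin{cases}
\ol a_{ij}\,\partial_{ij}z = h \qquad &\text{ in } U,\\
z = 0 \qquad &\text{ on } \partial U.
\end{cases}
\end{equation}
The first statement contains \cite[Theorem 1.2]{GTY}.

\begin{thm}\label{thm:rate}
There is a constant $C$, depending only on $n$, $U$, $\lambda$, $\Lambda$, $\|f\|_{C^3}$, and $\|g\|_{C^5}$, such that for every $\ep>0$,
\begin{equation}\label{expansion}
\|u^\ep-u+2\ep z\|_{L^\infty(U)}\le C\ep^2.
\end{equation}
The optimal rate is determined by $h$ as follows.
\begin{itemize}
\item[(i)] If $h\equiv0$, then $\|u^\ep-u\|_{L^\infty(U)}\le C\ep^2$. Unless $u^\ep\equiv u$ for all $\ep$, we also have
$\liminf_{\ep\to0}\ep^{-2}\|u^\ep-u\|_{L^\infty(U)}>0$.
\item[(ii)] If $h\not\equiv0$, then $\|u^\ep-u\|_{L^\infty(U)}\le C\ep$, and
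\[
\lim_{\ep\to0}\ep^{-1}\|u^\ep-u\|_{L^\infty(U)}=2\|z\|_{L^\infty(U)}>0.
\]
\end{itemize}
\end{thm}

The exception in (i) cannot be removed, since it occurs whenever $A$ is constant. Only the symmetric part of $c^{kl}_j$ contributes to $h$, which motivates the following terminology from \cite{GTY}.

\begin{defn}
The matrix $A$ is $c$-bad if
\[
C_{jkl}(A):=c^{kl}_j(A)+c^{jk}_l(A)+c^{jl}_k(A)\neq0
\]
for some $j,k,l$. If there is no such triple, $A$ is $c$-good.
\end{defn}

For a $c$-good matrix, case (i) holds for all data. If $C_{jkl}(A)\ne0$, then the data for which $u=x_jx_kx_l$ give $h\equiv2C_{jkl}(A)$, and hence case (ii). The next statement, with $m=2$, is \cite[Theorem 1.4]{GTY}. With $m=0$, it is \cite[Theorem 1.4]{GST}.

\begin{thm}\label{thm:generic}
Let $n\ge2$ and let $m\ge0$ be an integer. Then the $c$-bad matrices form an open and dense subset of $C^{m,\al}(\T^n,\cS^n_+)$.

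In fact, there is a fixed $A^*\in C^\infty(\T^n,\cS^n_+)$ such that, for every $A\in C^{0,\al}(\T^n,\cS^n_+)$, the matrix $(1-t)A+tA^*$ is $c$-bad for all but finitely many $t\in[0,1]$.
\end{thm}

\begin{rem}
In \cite{GTY}, openness is proved by compactness, with separate estimates for the correctors and the invariant measure. Density is proved by two successive perturbations built from the invariant measure. An additive one makes $\operatorname{div}(rA)$ nonzero, and a multiplicative one then changes $c^{11}_1$. These steps are replaced here by a Neumann series. We never estimate or differentiate the invariant measure, and we evaluate $c^{11}_1$ for just one matrix, whose cell problem is an ordinary differential equation.

The underlying principles are old. Analytic dependence of effective coefficients on the medium is the basis of the Bergman--Milton method for divergence form equations; see Golden, Papanicolaou \cite{GP}. Passing from one example to a generic statement along analytic paths is familiar in spectral theory; see Hillairet, Judge \cite{HJ} and Privat, Sigalotti \cite{PS}. We are not aware of an earlier use of these ideas for Theorem \ref{thm:generic}.
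\end{rem}

\begin{rem}
The proofs of \eqref{expansion} in \cite{GTY,ST} use two auxiliary oscillating Dirichlet problems and the $O(\ep)$ estimate. We instead compare $u^\ep$ with a single function. That function is a truncation of the classical expansion in \cite{BLP,KL}, and we claim no novelty for it. Working with $u\in W^{5,q}$ follows \cite{ST}. Section \ref{sec:constant} is needed only to make $C$ independent of the regularity of $A$, as in the statement given in \cite{GTY}. It combines the usual Harnack bound for correctors (see, e.g., \cite{KL}) with Bernstein's device of using a square as a barrier.
\end{rem}

\subsection{Organization of the paper}
Section \ref{sec:expansion} introduces the solution operator of the cell problem and proves Theorem \ref{thm:rate}, apart from the lower bound in (i). Theorem \ref{thm:generic} is proved in Section \ref{sec:bad}, which needs only Lemma \ref{lem:G} and formula \eqref{vp} from Section \ref{sec:expansion}. Section \ref{sec:square} supplies the remaining lower bound.

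\subsection*{Notations}
The symbols $\partial_i,\partial_{ij},\ldots$ denote derivatives of a function in its own variable, which is $y$ on $\T^n$ and $x$ on $U$. We write $L^\ep=a_{ij}(x/\ep)\partial_{ij}$. The open ball of radius $\rho$ about $x$ is $B_\rho(x)$. The letter $C$ stands for constants with the dependence stated in Theorem \ref{thm:rate}.

\section{Proof of Theorem \ref{thm:rate}}\label{sec:expansion}

Put $q=2n$. Besides the strong maximum principle, we use four standard facts. Only the first is needed for Theorem \ref{thm:generic}.

\begin{itemize}
\item[(E1)] The operator $1-L:C^{2,\al}(\T^n)\to C^{0,\al}(\T^n)$ is an isomorphism. This is the Schauder estimate combined with the maximum principle and the method of continuity \cite[Theorems 5.2 and 6.2]{GT}.

\item[(E2)] Problem \eqref{D-ep} has a unique solution in $W^{2,q}(U)$. For $k=2,3$, the Dirichlet problem for $\ol a_{ij}\partial_{ij}$ has a bounded solution operator taking a source in $W^{k,q}(U)$ and boundary data in $C^{k+2}(\partial U)$ to $W^{k+2,q}(U)$. Its norm is bounded in terms of $n,U,\lambda,\Lambda$. See \cite[Theorems 9.15 and 9.19]{GT} and \cite[Theorem 15.2]{ADN}.

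\item[(E3)] If $w\in W^{2,q}(U)$ and $L^\ep w\ge-Q$ a.e.\ in $U$, then
\[
\max_{\ol U}w\le\max_{\partial U}w+C\|Q\|_{L^n(U)}.
\]
This is the Aleksandrov--Bakelman--Pucci estimate \cite[Theorem 9.1]{GT}.

\item[(E4)] There are $\sigma,C_0>0$, depending only on $n,\lambda,\Lambda$, such that if $\eta\in C^2(\T^n)$ and $L\eta\le M$ for a constant $M>0$, then
\[
\int_{\T^n}(\eta-\min\eta)^\sigma\,dy\le (C_0M)^\sigma.
\]
This is the weak Harnack inequality \cite[Theorem 9.22]{GT} on a ball containing a period cell.
\end{itemize}

\subsection{The cell problem and the expansion}

A cell problem has two unknowns, a function and a constant. The function is determined only up to a constant, so we may store the second unknown as its value at the origin.

\begin{lem}\label{lem:G}
The operator $T_Aw=-L_Aw+w(0)$ has a bounded inverse
\[
G_A:C^{0,\al}(\T^n)\to C^{2,\al}(\T^n),
\]
and $(G_AF)(0)=\int_{\T^n}Fr\,dy$ for every $F\in C^{0,\al}(\T^n)$.
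\end{lem}

\begin{proof}
The operator $T_A$ differs from the isomorphism in (E1) by the compact operator $w\mapsto w(0)-w$. By the Fredholm alternative, it is invertible if it is injective. From \eqref{inv} we get $\int_{\T^n}(T_Aw)\,r\,dy=w(0)$. Thus $T_Aw=0$ forces $w(0)=0$ and $Lw=0$, and then $w\equiv0$ by the strong maximum principle. The same identity, with $w=G_AF$, gives the last assertion.
\end{proof}

We may therefore take
\begin{equation}\label{vp}
v^{kl}=G_Aa_{kl}.
\end{equation}
Likewise, $p^{jkl}:=G_A(a_{ij}\partial_iv^{kl})$ satisfies
\begin{equation}\label{cell-p}
Lp^{jkl}+a_{ij}\partial_iv^{kl}=c^{kl}_j\qquad\text{ in }\T^n.
\end{equation}

Since $u^\ep$, $u$, and $z$ are bounded independently of $\ep$ by (E3), the case of interest is $\ep\le1$, which we assume for now. By (E2), $u\in W^{5,q}(U)$ and $z\in W^{4,q}(U)$. As $q>n$, it follows that $u\in C^4(\ol U)$ and $z\in C^3(\ol U)$. Set
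\[
\tilde u=u-2\ep z,\qquad
\phi=\tilde u+\ep^2v^{kl}\partial_{kl}\tilde u+2\ep^3p^{jkl}\partial_{jkl}u\in W^{2,q}(U).
\]
In formulas on $U$, periodic functions and their derivatives are evaluated at $x/\ep$. The product rule gives
\[
L^\ep\phi=(a_{kl}+Lv^{kl})\,\partial_{kl}\tilde u
+2\ep\,(a_{ij}\partial_iv^{kl}+Lp^{jkl})\,\partial_{jkl}u+\ep^2R,
\]
where
\begin{equation}\label{R}
\begin{split}
R={}&-4a_{ij}\,\partial_iv^{kl}\,\partial_{jkl}z+4a_{id}\,\partial_ip^{jkl}\,\partial_{djkl}u\\
&+a_{ij}\,v^{kl}\,\partial_{ijkl}\tilde u+2\ep\,a_{id}\,p^{jkl}\,\partial_{idjkl}u.
\end{split}
\end{equation}
By \eqref{cell} and \eqref{cell-p}, the first two terms of $L^\ep\phi$ add up to $\ol a_{kl}\partial_{kl}\tilde u+2\ep h$, which equals $-f$ by \eqref{D-0} and \eqref{z-0}. Hence
\begin{equation}\label{error}
\begin{cases}
L^\ep(u^\ep-\phi)=-\ep^2R\qquad&\text{ in }U,\\
u^\ep-\phi=\tilde u-\phi\qquad&\text{ on }\partial U.
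\end{cases}
\end{equation}
The remainder $R$ is bounded in $L^n(U)$ uniformly in $\ep$, and $\tilde u-\phi=O(\ep^2)$ uniformly on $\ol U$. So (E3) already proves \eqref{expansion}, with a constant that also involves the $C^1$ norms of $v^{kl}$ and $p^{jkl}$.

\subsection{The dependence of the constant}\label{sec:constant}

To remove these norms, call $F\in C(\T^n)$ {\it $M$-controlled} if there is $b\in C^2(\T^n)$ such that
\[
|b|\le M\qquad\text{and}\qquad|F|\le M+Lb\qquad\text{ in }\T^n.
\]

\begin{lem}\label{lem:control}
Let $F\in C^{0,\al}(\T^n)$ be $M$-controlled, where $M>0$, and let $w=G_AF$. Then $|w|\le K$ and $|Dw|$ is $K$-controlled, for some $K=K(n,\lambda,\Lambda,M)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:G} and \eqref{inv}, $|w(0)|\le\int_{\T^n}|F|r\,dy\le M$. Therefore $|Lw|\le2M+Lb$, and both functions $\eta_\pm=\pm w-b$ satisfy $L\eta_\pm\le2M$.

By (E4) and Chebyshev's inequality, there is $K_0=K_0(n,\lambda,\Lambda,M)$ such that each of the two inequalities $\eta_\pm-\min\eta_\pm\le K_0$ holds on a set of measure at least $3/4$. Adding them at a common point gives $\max w-\min w\le2K_0+4M$. Hence $|w|\le K_1:=2K_0+5M$. Next,
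\[
L(w^2)=2a_{ij}\partial_iw\,\partial_jw+2wLw\ge2\lambda|Dw|^2-2K_1(2M+Lb),
\]
and so
\[
|Dw|\le1+|Dw|^2\le1+\frac{2K_1M}{\lambda}+L\left(\frac{w^2+2K_1b}{2\lambda}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Each $a_{kl}$ is $\Lambda$-controlled, with $b=0$, so Lemma \ref{lem:control} applies to $v^{kl}$. Since $|a_{ij}\partial_iv^{kl}|\le\Lambda|Dv^{kl}|$, it then applies to $p^{jkl}$. Thus $|v^{kl}|,|p^{jkl}|\le C$, and $|Dv^{kl}|$, $|Dp^{jkl}|$ are $C$-controlled. In particular, $|c^{kl}_j|=|p^{jkl}(0)|\le C$, and (E2) gives
\[
\|u\|_{W^{5,q}(U)}+\|z\|_{W^{4,q}(U)}\le C.
\]
For $\ep>1$, all upper bounds in the theorem follow from $|u^\ep|+|u|+|z|\le C$.

Let $\ep\le1$. Then $|\tilde u-\phi|\le C\ep^2$ on $\ol U$. In \eqref{R}, the gradients of $v^{kl}$ and $p^{jkl}$ are multiplied by functions bounded by $C$. Adding suitable multiples of the functions that control these gradients, we obtain $b\in C^2(\T^n)$ with $|b|\le C$ and
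\[
|R|\le Q+(Lb)\left(\tfrac x\ep\right),\qquad Q:=C\left(1+|D^4z|+|D^5u|\right).
\]
Note that $\|Q\|_{L^n(U)}\le C$. By \eqref{error},
\[
L^\ep\left(\pm(u^\ep-\phi)+\ep^4b\left(\tfrac x\ep\right)\right)\ge-\ep^2Q\qquad\text{ a.e.\ in }U.
\]
Now (E3) yields $|u^\ep-\phi|\le C\ep^2$, which proves \eqref{expansion}.

Finally, $z\equiv0$ exactly when $h\equiv0$. So \eqref{expansion} implies (ii) and the upper bound in (i). The lower bound in (i) is Proposition \ref{prop:lower} below.
\end{proof}

\section{Genericity of $c$-bad matrices}\label{sec:bad}

\subsection{A layered $c$-bad matrix}

\begin{prop}\label{prop:example}
Let $n\ge2$, and consider the block diagonal matrix
\[
A^*(y)=\begin{pmatrix}3+\sin 2\pi y_2&\cos2\pi y_2\\ \cos2\pi y_2&1\end{pmatrix}\oplus I_{n-2}.
\]
Then $A^*\in C^\infty(\T^n,\cS^n_+)$ and $c^{11}_1(A^*)=\frac1{4\pi}$. In particular, $A^*$ is $c$-bad.
\end{prop}

\begin{proof}
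The first block has positive diagonal entries and determinant at least $1$, so $A^*$ is positive definite. Its entries depend only on $y_2$, and $a^*_{22}=1$. Hence $\partial_{ij}a^*_{ij}=0$, so that $r\equiv1$ and $\ol a^*_{11}=3$. For a function of $y_2$, the cell problem \eqref{cell} with $k=l=1$ reads $v''+\sin2\pi y_2=0$. Thus $v^{11}=(2\pi)^{-2}\sin2\pi y_2$ up to a constant, and
\[
c^{11}_1(A^*)=\int_{\T^n}a^*_{21}\,\partial_2v^{11}\,dy=\frac1{2\pi}\int_0^1\cos^2(2\pi y_2)\,dy_2=\frac1{4\pi}.
\]
It remains to note that $C_{111}=3c^{11}_1$.
\end{proof}

\subsection{Openness and density}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemma \ref{lem:G} and \eqref{vp}, definition \eqref{def-c} becomes
\begin{equation}\label{key}
c^{kl}_j(A)=\Big[G_A\big(a_{ij}\,\partial_i(G_Aa_{kl})\big)\Big](0).
\end{equation}
Since $C^{0,\al}(\T^n)$ is a Banach algebra, the right-hand side is a bounded multilinear form evaluated at $(G_A,A,G_A,A)$. Here matrices carry the $C^{0,\al}$ norm, and operators carry the operator norm from $C^{0,\al}$ to $C^{2,\al}$.

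For a symmetric matrix field $E=(e_{ij})$ of class $C^{0,\al}$, the operator $L_E=e_{ij}\partial_{ij}:C^{2,\al}\to C^{0,\al}$ has norm at most a fixed multiple of $\|E\|_{C^{0,\al}}$. If this norm is small enough, then $A+E$ is positive definite, and $T_{A+E}=T_A-L_E$ is inverted by the norm convergent Neumann series
\[
G_{A+E}=\sum_{N=0}^\infty(G_AL_E)^NG_A.
\]
Inserting the series in \eqref{key}, we obtain two conclusions at every $A\in C^{0,\al}(\T^n,\cS^n_+)$:
\begin{itemize}
\item[(a)] $c^{kl}_j(A+E)\to c^{kl}_j(A)$ as $\|E\|_{C^{0,\al}}\to0$;
\item[(b)] for each fixed $E$, the function $s\mapsto c^{kl}_j(A+sE)$ is a convergent power series near $s=0$.
\end{itemize}
By (a), the set of $c$-bad matrices is open in $C^{0,\al}$, and hence in $C^{m,\al}$.

Now fix $A$, and let $A^t=A+t(A^*-A)$. By convexity, $A^t$ is positive definite for $0\le t\le1$. Applying (b) at each such $A^t$, we see that $t\mapsto c^{11}_1(A^t)$ is real analytic on an open interval containing $[0,1]$. By Proposition \ref{prop:example}, it does not vanish at $t=1$. It therefore has only finitely many zeros in $[0,1]$, and $A^t$ is $c$-bad for every other $t\in[0,1]$. If $A\in C^{m,\al}(\T^n,\cS^n_+)$, then $A^t\to A$ in that space as $t\to0$. This proves density.
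\end{proof}

\begin{rem}
Any $c$-bad matrix can play the role of $A^*$, with one of its nonzero $C_{jkl}$ in place of $c^{11}_1$. So if a convex subset of $C^{m,\al}(\T^n,\cS^n_+)$ contains one $c$-bad matrix, then its $c$-bad elements are relatively open and dense in it. By the examples in \cite{ST,GST}, this applies to diagonal matrices when $n=2$, and to diagonal matrices of constant trace when $n=3$.
\end{rem}

\section{Optimality of the rate $O(\ep^2)$}\label{sec:square}

We finish the proof of Theorem \ref{thm:rate} by showing that an error which does not vanish identically is at least of order $\ep^2$. Put
\[
H(x,y)=\big(\ol a_{ij}-a_{ij}(y)\big)\,\partial_{ij}u(x)\qquad\text{ for }(x,y)\in U\times\R^n.
\]

\begin{prop}\label{prop:lower}
If $H\equiv0$, then $u^\ep\equiv u$ for every $\ep>0$. Otherwise,
\[
\liminf_{\ep\to0}\ep^{-2}\|u^\ep-u\|_{L^\infty(U)}>0.
\]
\end{prop}

\begin{proof}
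By \eqref{D-ep} and \eqref{D-0}, $L^\ep(u^\ep-u)=H(x,x/\ep)$ in $U$, and $u^\ep-u=0$ on $\partial U$. The first claim follows from (E3).

Suppose that $H\not\equiv0$. By continuity, there are $x_0$, $y_0$, numbers $\rho,\delta>0$, and a sign $\tau\in\{-1,1\}$ such that $B_{2\rho}(x_0)\subset U$ and $\tau H\ge\delta$ on $B_{2\rho}(x_0)\times B_\rho(y_0)$. For every sufficiently small $\ep$, we can choose $x_\ep\in B_\rho(x_0)\cap\ep(y_0+\Z^n)$. Since $H$ is periodic in $y$ and $\operatorname{tr}A\le n\Lambda$, the function
\[
\psi=\tau(u^\ep-u)-\frac{\delta}{2n\Lambda}|x-x_\ep|^2
\]
satisfies $L^\ep\psi\ge0$ in $B_{\ep\rho}(x_\ep)$. By the maximum principle, $\psi(x_\ep)$ is at most the maximum of $\psi$ on the boundary of this ball. Hence
\[
2\|u^\ep-u\|_{L^\infty(U)}\ge\frac{\delta\rho^2}{2n\Lambda}\,\ep^2.\qedhere
\]
\end{proof}

The exact order $\ep^2$ is attained for every nonconstant $A$. Indeed, if $a_{kl}$ is not constant, take $f=-2\ol a_{kl}$ and $g=x_kx_l$. Then $u=x_kx_l$, so $h\equiv0$ while $H=2(\ol a_{kl}-a_{kl})\not\equiv0$.

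\end{document}
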